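\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\en}{{\rm h}_{\rm top}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ft}{\mathfrak t}

\begin{document}
\title[Minimal entropy and $\F$-structures]{Minimal entropy and
$\F$-structures: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Paternain and Petean that a
closed manifold carrying an $\F$-structure, of any rank, has zero
minimal entropy. The metrics are defined by one formula on the
cotangent bundle. Their volume decays exponentially in a parameter,
while conservation of momentum and Gronwall's inequality show that
their entropy grows at most linearly. The collapsing theorem of
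Cheeger and Gromov is not used.

After rescaling, the same metrics collapse the manifold with
sectional curvature bounded from below.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, and write
$\en(g)$ for the topological entropy of the geodesic flow of a smooth
metric $g$. The product $\en(g)\Vol(M,g)^{1/n}$ does not change when
$g$ is rescaled. Its infimum over all $g$ is the {\it minimal entropy}
${\rm h}(M)$.

An {\it $\F$-structure}, in the sense of J. Cheeger and M. Gromov
\cite{CG,G}, is a compatible system of torus actions on finite
coverings of open subsets of $M$. Cheeger and Gromov showed that a
{\it polarized} structure lets the volume collapse with bounded
sectional curvature. This forces ${\rm h}(M)=0$, because A. Manning
\cite{Ma} bounded entropy in terms of curvature. When the actions have
fixed points such a collapse may be impossible, as it is for $S^2$.
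G. Paternain and J. Petean \cite{PP} found that the conclusion about
entropy survives. We give a new proof of their result in Section
\ref{entropy}:

\medskip
\noindent{\bf Theorem A.} {\it Every closed manifold $M$ carrying an
$\F$-structure, polarized or not and of any rank, satisfies
${\rm h}(M)=0$.}
\medskip

The only proof we know of is the original one. It builds a polarized
structure on the product of $M$ with a torus and applies the
collapsing theorem \cite[Theorem 3.1]{CG} to it. The entropy upstairs
is bounded by means of curvature, and the bound is passed to $M$
through a Riemannian submersion. Finally, the volume of the quotient
is followed through the successive stages of the collapse, with the
help of determinant estimates and a separate treatment of the region
where the orbits degenerate.

We work on $M$ itself and deform the dual metric, in a single step:
\begin{equation}\label{metric}
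|p|_t^2=|p|^2+\sum_i\big(e^{tf_i}-1\big)\,Q_i(p),\qquad p\in T^*M.
\end{equation}
Here $Q_i$ is the squared length of the momentum of the $i$-th torus,
and $f_i$ is an invariant cutoff function. The metrics $g_t$ so
defined have volume $O(e^{-t/2})$. A crude entropy estimate is
therefore enough, and we get $\en(g_t)=O(t)$ by differentiating the
flow over a fixed short time. This uses neither polarizations nor the
curvature of $g_t$, and fixed points need no special care in it.

The companion result of \cite{PP} comes from the same formula. We
deduce it in Section \ref{curvature}:

\medskip
\noindent{\bf Theorem B.} {\it A closed manifold carrying an
$\F$-structure has metrics with sectional curvature $\geq-1$ and
arbitrarily small volume.}
\medskip

Several ingredients are borrowed. For one action and a constant
coefficient, (\ref{metric}) is the dual form of Cheeger's deformation
\cite{Ch}, which also underlies \cite{PP}. Placing the cutoff in the
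exponent is a device of \cite{CG}. Treating conserved momenta as
parameters of a potential is Routh's classical reduction (see
\cite{MR}). Obtaining the lower curvature bound from a submersion is
the idea of \cite{PP}, and a warped product estimate similar to ours
appears in \cite[Section 4]{PP2}. What we add is the one-step formula
(\ref{metric}) and the direct estimates that it allows.

\section{Preliminaries on entropy and $\F$-structures}

Theorem A will rest on two quoted facts, stated in the next two
subsections.

\subsection{Topological entropy}
If $F$ is a $C^1$ self-map of a closed Riemannian $d$-manifold and
$\|dF\|\leq\Lambda$ with $\Lambda\geq1$, then
\begin{equation}\label{lip}
\en(F)\leq d\log\Lambda .
\end{equation}
This is an elementary count of spanning sets \cite[Theorem 7.15]{W}.
Recall also that the time-$\tau$ map of a flow has $\tau$ times the
entropy of the flow.

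\subsection{Regular atlases}
An $\F$-structure is described by an open cover $W_1,\dots,W_N$ of $M$
and connected finite normal coverings $\pi_i:\widetilde W_i\to W_i$.
On $\widetilde W_i$ a torus $T_i$ of positive dimension acts smoothly
and effectively, and the deck group normalizes the action. Fixed
points are allowed. The orbits project to a partition of $W_i$, whose
members we call {\it $T_i$-orbits}. The generating vector fields
project locally to a locally constant sheaf $\ft_i$ of vector fields
on $W_i$. A tensor is {\it $T_i$-invariant} on an open subset of $W_i$
if its Lie derivatives along $\ft_i$ vanish there.

By \cite[Lemma 1.2]{CG}, a manifold with an $\F$-structure has such an
atlas which is {\it regular}. With the charts numbered by increasing
$\dim T_i$, this gives:
\begin{itemize}
\item[{\bf (R)}] If $i<j$, then $W_i\cap W_j$ is a union of
$T_j$-orbits, and $\ft_i\subset\ft_j$ on it.
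\end{itemize}
We quote this reduction, which is also the first step of the proof in
\cite[Section 6]{PP}. Nothing else about $\F$-structures is assumed.

\subsection{Averaging}
The next lemma is standard (cf. \cite[Lemma 1.3]{CG}). We prove it in
the form we need.

\begin{Lemma}\label{average}
There are a metric $g$ and smooth functions $f_1,\dots,f_N\geq0$ on
$M$, and open unions of $T_j$-orbits $V_j$ with
$\supp f_j\subset V_j\subset W_j$, such that $\max_if_i\geq1$
everywhere and $g,f_1,\dots,f_N$ are $T_j$-invariant on $V_j$ for
every $j$.
\end{Lemma}

\begin{proof}
Let $A_j$ denote averaging over $T_j$, performed on $\widetilde W_j$.
It descends to tensors on $W_j$. Given a smooth $T_j$-invariant
function $\chi_j:M\to[0,1]$ supported in $W_j$, let $V_j$ be the
interior of $\{\chi_j=1\}$ and put
\[P_j\sigma=(1-\chi_j)\sigma+\chi_jA_j\sigma .\]
Then $P_j\sigma$ is $T_j$-invariant on $V_j$. If $i<j$, then (R) shows
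that $\chi_j$ and $\chi_jA_j\sigma$ are $T_i$-invariant on $W_i$, so
$P_j$ preserves $T_i$-invariance on any open subset of $W_i$. It also
preserves the condition $\supp\sigma\subset W_i$, since the
$T_j$-orbits through $\supp\chi_j\cap\supp\sigma$ form a compact
subset of $W_i$.

Take a partition of unity $\rho_i$ subordinate to the $W_i$. For
$i=N,\dots,1$ in turn, set $f_i=P_N\cdots P_{i+1}A_i\rho_i$, and then
choose $\chi_i$ equal to $1$ near $\supp f_i$. Set
$g=P_N\cdots P_1g'$ for any metric $g'$. By the first paragraph, $g$
is $T_j$-invariant on $V_j$, and so is $f_i$ if $i<j$. If $i\geq j$
the same follows from (R), as $f_i$ is $T_i$-invariant and supported
in $W_i$. Finally $f_i>0$ wherever $\rho_i>0$, so multiplying the
$f_i$ by a large constant gives $\max_if_i\geq1$.
\end{proof}

\section{A family of metrics and its volume}

From now on norms, distances and covariant derivatives refer to $g$.
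Give the Lie algebra of $T_i$ an inner product invariant under the
finite deck group. The sum $Q_i(p)=\sum_Xp(X)^2$ over a local
orthonormal basis of $\ft_i$ is then a well defined function on
$T^*W_i$. We scale the inner product so that $Q_i(p)\leq|p|^2/2N$ over
$\supp f_i$. For $t\geq1$, formula (\ref{metric}) defines the dual of
a smooth metric $g_t$ on $M$.

Near any point, this formula involves only one torus. Indeed, given
$x\in M$, let $I=\{i:x\in\supp f_i\}$ and $j=\max I$. The open set
\[O=\Big(V_j\cap\bigcap_{i\in I}W_i\Big)\setminus
\bigcup_{i\notin I}\supp f_i\]
contains $x$, and is a union of $T_j$-orbits by (R) and Lemma
\ref{average}. Let $\Omega$ be the component of $\pi_j^{-1}(O)$
containing a lift $\tilde x$ of $x$, and pull everything back to
$\Omega$. As $\Omega$ is connected, each $\ft_i$ with $i\in I$ becomes
a fixed subspace of the Lie algebra of $T_j$, with a fixed inner
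product. Listing orthonormal bases of these subspaces one after
another, we obtain on $\Omega$
\begin{equation}\label{local}
|p|_t^2=|p|^2+\sum_{a=1}^mw_a\,p(X_a)^2,\qquad w_a=e^{tu_a}-1 .
\end{equation}
The $X_a$ are non-zero generating fields of the isometric action of
$T_j$ on $\Omega$. Each $u_a$ is the lift of one of the $f_i$, so it
is $T_j$-invariant, and $\max_au_a\geq1$. For $\theta\in\R^m$ we write
$L_\theta$ for the time-one map of $\sum\theta_aX_a$, and also for its
lift to $T^*\Omega$.

Choose a small closed ball $B\subset\Omega$ about $\tilde x$, over
which $\sum p(X_a)^2\leq\frac34|p|^2$. By compactness we can fix
finitely many such {\it models} $(\Omega,B)$ and a number
$\tau\in(0,1]$ with the following property: every point of $M$ has a
lift in one of the balls $B$ at distance greater than $\tau$ from
$\partial B$. None of these choices depends on $t$. The letter $C$
will denote positive constants independent of $t$, which may change
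from line to line.

\begin{Lemma}\label{volume}
$\Vol(M,g_t)\leq Ce^{-t/2}$.
\end{Lemma}

\begin{proof}
Where $u_a\geq1$ we have $|p|_t^2\geq|p|^2+(e^t-1)p(X_a)^2$. The form
on the right has determinant $1+(e^t-1)|X_a|^2$ relative to $|p|^2$.
Hence on each $B$
\[d{\rm vol}(g_t)\leq(e^t-1)^{-1/2}\sum_a|X_a|^{-1}\,d{\rm vol}(g).\]
It remains to see that $|X_a|^{-1}$ is locally integrable. In normal
coordinates at one of its zeros, the Killing field $X_a$ is linear,
given by a skew-symmetric matrix. This matrix is non-zero because
$\Omega$ is connected, so it has rank at least two. Thus
$|X_a|^{-1}\leq C(v_1^2+v_2^2)^{-1/2}$ in suitable coordinates $v$,
and the right side is locally integrable.
\end{proof}

\section{Linear growth of the entropy: Proof of Theorem A}
\label{entropy}

Up to a motion along the torus, a short geodesic of $g_t$ is the path
of a particle in $(\Omega,g)$ subject to a potential. Conservation of
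energy bounds the Hessian of this potential by $Ct^2$ along the path,
so nearby paths separate at rate at most $Ct$. The remaining terms are
exponentially large in $t$, but they enter additively, and
(\ref{lip}) sees only their logarithm.

Let $\phi_s$ be the Hamiltonian flow of $H=\frac12|p|_t^2$. Its
restriction to $\Sigma_t=\{H=\frac12\}$ is the geodesic flow of $g_t$.
We identify $T^*M$ with $TM$ by means of $g$, and measure tangent
vectors to it with the Sasaki metric of $g$.

\begin{Lemma}\label{derivative}
$\|d\phi_\tau\|\leq e^{Ct}$ at every point of $\Sigma_t$.
\end{Lemma}

\begin{proof}
Lift $z\in\Sigma_t$ to a model in which its base point lies in $B$, at
distance greater than $\tau$ from $\partial B$. The functions
$\mu_a(p)=p(X_a)$ generate the action $L_\theta$ on $T^*\Omega$. This
action preserves the Sasaki metric and the functions $|p|^2$, $w_a$
and $\mu_a$.

For a constant vector $c\in\R^m$ consider the Hamiltonian
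\[H_c=\tfrac12|p|^2+U_c,\qquad U_c=\tfrac12\sum_ac_a^2w_a .\]
It is invariant, so its flow $\psi^c_s$ commutes with $L_\theta$ and
conserves $\mu=(\mu_1,\dots,\mu_m)$. By (\ref{local}), at points where
$\mu=c$ we have $H=H_c$ and $dH=dH_c+\sum c_aw_a\,d\mu_a$. Take
$c=\mu(z)$, and let $y(s)$ be the base point of $\psi_s^c(z)$. Then
\begin{equation}\label{routh}
\phi_s(z)=L_{\theta(s)}\,\psi_s^c(z),\qquad
\theta_a(s)=c_a\int_0^sw_a(y(r))\,dr,
\end{equation}
since the right side satisfies Hamilton's equations for $H$. The same
formula holds for all initial conditions near $z$.

The curve $y$ obeys Newton's equation and conserves energy:
\[y''=-\nabla U_c(y),\qquad |y'|^2+\sum_ac_a^2w_a(y)=1 .\]
In particular $|y'|\leq1$, so $y$ stays in $B$ for $0\leq s\leq\tau$,
and $|c_a|\leq\max_B|X_a|\leq C$. Moreover
$c_a^2e^{tu_a(y)}=c_a^2w_a(y)+c_a^2\leq C$. Therefore, along $y$,
\begin{equation}\label{hessian}
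|\nabla^2U_c|\leq\tfrac12\sum_ac_a^2e^{tu_a}
\big(t\,|\nabla^2u_a|+t^2|\nabla u_a|^2\big)\leq Ct^2 .
\end{equation}

Now vary $z$ in the direction of a unit vector $\xi$, and denote first
variations by $\delta$. Then $|\delta c|=|d\mu(\xi)|\leq C$. The field
$J=\delta y$ satisfies $|J(0)|^2+|J'(0)|^2=1$ and
\[J''+R(J,y')y'+\nabla_J\nabla U_c=-\sum_ac_a\,\delta c_a\,\nabla w_a,\]
where $R$ is the curvature tensor of the fixed metric $g$. On $B$ we
have $w_a+|\nabla w_a|\leq e^{Ct}$, so (\ref{hessian}) gives
$|J''|\leq Ct^2|J|+e^{Ct}$. Hence $E=t|J|+|J'|$ satisfies
$E'\leq CtE+e^{Ct}$ almost everywhere, and Gronwall's inequality
yields
\[|J|+|J'|\leq e^{Ct}\quad\text{on }[0,\tau].\]
It follows that
\[|\delta\theta_a(\tau)|=\Big|\,\delta c_a\int_0^\tau w_a(y)\,dr
+c_a\int_0^\tau dw_a(J)\,dr\Big|\leq e^{Ct}.\]
Finally we differentiate (\ref{routh}). The variation of
$\psi_\tau^c(z)$ has Sasaki components $J(\tau)$ and $J'(\tau)$, the
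map $L_{\theta(\tau)}$ is an isometry, and the generators of the
action are bounded on the unit disc bundle over $B$. Thus
\[|d\phi_\tau(\xi)|\leq|J(\tau)|+|J'(\tau)|+C|\delta\theta(\tau)|
\leq e^{Ct}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply (\ref{lip}) to $\phi_\tau$ on the closed $(2n-1)$-manifold
$\Sigma_t$, with the metric induced by the Sasaki metric. Since $\tau$
does not depend on $t$, Lemma \ref{derivative} gives
$\en(g_t)\leq Ct$. By Lemma \ref{volume},
\[{\rm h}(M)^n\leq\en(g_t)^n\Vol(M,g_t)\leq Ct^ne^{-t/2},\]
and the right side tends to $0$ as $t\to\infty$.
\end{proof}

\section{A lower bound for the curvature: Proof of Theorem B}
\label{curvature}

Locally $g_t$ is a quotient of a warped product, so we can use
O'Neill's theorem that Riemannian submersions do not decrease the
sectional curvature of horizontal planes \cite{ON}.

\begin{Lemma}\label{lower}
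The sectional curvature of $g_t$ is at least $-Ct^2$.
\end{Lemma}

\begin{proof}
In a model $(\Omega,B)$, let $D$ be the union of the orbits through
the interior of $B$. By the choice of $B$, the form
$|p|^2-\sum p(X_a)^2$ is dual to an invariant metric $\bar g$ defined
near the closure of $D$, and $\bar g$ does not depend on $t$. Give
$D\times\R^m$ the metric
\[\hat g_t=\bar g+\sum_ae^{-tu_a}d\theta_a^2 .\]
Under the map $(y,\theta)\mapsto L_\theta y$, a covector $p$ pulls
back to one of squared length
\[|p|_{\bar g}^2+\sum_ae^{tu_a}p(X_a)^2=|p|_t^2 .\]
This says that the map is a Riemannian submersion onto $(D,g_t)$.

A $\bar g$-orthonormal frame $e_k$ on $B$ and the fields
$E_a=e^{tu_a/2}\partial/\partial\theta_a$ form an orthonormal frame
for $\hat g_t$. The brackets $[e_k,e_l]$ do not depend on $t$, and
\[[e_k,E_a]=\tfrac t2\,e_k(u_a)E_a,\qquad[E_a,E_b]=0 .\]
The structure functions are thus independent of $\theta$, and they and
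their derivatives along the frame are $O(t)$. By Koszul's formula the
curvature of $\hat g_t$ over $B$ is $O(t^2)$. O'Neill's theorem,
applied at the points $(y,0)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $C_0$ be the constant of Lemma \ref{lower}. The metric $C_0t^2g_t$
has sectional curvature at least $-1$. By Lemma \ref{volume} its
volume is at most $Ct^ne^{-t/2}$, which tends to $0$.
\end{proof}

\end{document}
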